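\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{An elementary proof of Einmahl's generalization of Strassen's
functional LIL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Einmahl extended Strassen's functional law of the iterated logarithm
to i.i.d.\ mean zero random variables of possibly infinite variance and to
general regular normalizing sequences. We give a short, self-contained proof of
his theorem under the original hypotheses. It uses neither strong approximation
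nor Brownian motion. A single estimate for real-valued weighted sums, obtained
from Taylor's formula by Lindeberg's method, yields relative compactness and
both inclusions for the cluster set.
\end{abstract}

\noindent{\it Short title:} An elementary proof of a functional LIL

\noindent{\it AMS Subject Classifications:} 60F15, 60F17, 60G50.

\noindent{\it Keywords:} functional LIL, infinite variance, cluster sets,
Lindeberg's method, weighted sums.

\section{Introduction}

Consider independent copies $X_1,X_2,\ldots$ of a real random variable $X$ with
mean zero, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. If $\sigma^2=\E X^2$ is
finite, the Hartman--Wintner law of the iterated logarithm (LIL) gives
\[
\limsup_{n\to\infty}|S_n|/\sqrt{2n\log\log n}=\sigma\quad\mbox{a.s.},
\]
and Strassen (1964) found all limit points of the correspondingly rescaled
paths. When the variance is infinite, other normalizing sequences $\{c_n\}$ are
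needed. Results for the sums in this setting are due to Feller (1968), Klass
(1976) and Einmahl and Li (2005), among others. Einmahl (2007) then proved that,
for regular $\{c_n\}$, Strassen's description of the limit points stays valid
whenever $S_n/c_n$ is almost surely bounded.

Einmahl's proof starts from a strong approximation theorem of Einmahl (1988).
From it he derives an invariance principle in which the scale of the Brownian
motion depends on $n$. He treats the Brownian paths with inequalities of
Talagrand (1992) and Cs\'aki (1980), after showing that the limiting constant is
unaffected by a change of truncation level and by passing to geometric
subsequences. The multidimensional theory of Einmahl and Kuelbs (2014) rests on
a strong approximation result of Sakhanenko, and it invokes Einmahl's theorem
for compactness. Einmahl and Li (2008) avoid strong approximation by means of a
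Fuk--Nagaev type inequality and a non-uniform Berry--Esseen bound, but their
result concerns the sums and not the paths.

We shall prove the full functional result without any of these tools. Besides
elementary probability we use only the theorems of Arzel\`a--Ascoli and Riesz.

The ingredients have a history. Series of probabilities with weights $1/n$
appear in the clustering criterion of Kesten (1970). Einmahl and Li (2005,
Lemma 3) compare such series for $S_n/c_n$ with Gaussian ones through a
non-uniform Berry--Esseen bound, and this is the closest precursor of our
Lemma~\ref{key}. We use the replacement method of Lindeberg (1922) instead.
Pinsky (1969) applied that method to the deviation estimates needed for the LIL,
and Chover (1967) proved Strassen's theorem without embedding, both assuming a
moment of order greater than two. The idea of recovering a cluster set from
compactness and the upper limits of linear functionals comes from Finkelstein
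(1971) and Kuelbs (1976). What we add is an arrangement of these ideas in which
the crude Lindeberg bound suffices and the series defining the limiting constant
is used just as it stands.

\section{Statement of results}

Write
\[
S_{(n)}(t)=S_{[nt]}+(nt-[nt])X_{[nt]+1},\qquad 0\le t\le 1,
\]
for the interpolated path, regarded as an element of
$(C[0,1],\|\cdot\|_\infty)$. The set of limit points of a sequence $\{f_n\}$ in
this space is denoted by $C(\{f_n\})$. For $u\in L^2[0,1]$ let
$Ju(t)=\int_0^tu(s)\,ds$. Strassen's set is
\[
\K=\{Ju:\|u\|_2\le 1\}.
\]
The normalizing constants $c_n>0$ are required to satisfy
\begin{equation}\label{RE}
c_n/\sqrt n\nearrow\infty
\end{equation}
and
\begin{equation}\label{REG}
\forall\,\epsilon>0\ \exists\,m_\epsilon\ge1:\quad
c_n/c_m\le(1+\epsilon)\,n/m\quad\mbox{for }m_\epsilon\le m<n.
\end{equation}
With $H(t)=\E X^2I\{|X|\le t\}$, define
\[
\alpha_0=\sup\left\{\alpha>0:\ \sum_{n=1}^\infty\frac1n
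\exp\left(-\frac{\alpha^2c_n^2}{2nH(c_n)}\right)=\infty\right\}.
\]
Here $\sup\emptyset=0$, and terms with $H(c_n)=0$ are read as zero.

\begin{theo}[Einmahl (2007), Theorem 1]\label{main}
Suppose that $X,X_1,X_2,\ldots$ are i.i.d.\ with $\E X=0$, that $\{c_n\}$
satisfies \eqref{RE} and \eqref{REG}, and that
\begin{equation}\label{MOM}
\sum_{n=1}^\infty\PP\{|X|\ge c_n\}<\infty.
\end{equation}
If $\alpha_0<\infty$, then almost surely
\begin{equation}\label{COM}
\{S_{(n)}/c_n;\ n\ge1\}\mbox{ is relatively compact in }C[0,1]
\end{equation}
and
\begin{equation}\label{CLU}
C(\{S_{(n)}/c_n;\ n\ge1\})=\alpha_0\K.
\end{equation}
\end{theo}

\begin{rem}
The value $\alpha_0=0$ is allowed. Evaluation at $t=1$ shows that
$\limsup_n|S_n|/c_n=\alpha_0$ a.s.\ under the hypotheses of the theorem. We do
not assume this or any other LIL in the proof.
\end{rem}

The same argument gives the form of Einmahl's result quoted in the introduction.

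\begin{cor}\label{bounded}
Suppose that $\E X=0$ and that \eqref{RE} and \eqref{REG} hold. If
$\limsup_n|S_n|/c_n<\infty$ a.s., then \eqref{MOM} holds and $\alpha_0<\infty$.
Hence \eqref{COM} and \eqref{CLU} hold almost surely.
\end{cor}

The proof depends on two observations about the weight $1/n$. First, replacing
$n$ summands by normal ones costs $n$ times a truncated third moment, up to a
negligible term. The weight cancels the factor $n$, and what remains is summable
by \eqref{MOM}. Second, if $\sum_n\PP(A_n)/n<\infty$, then almost surely $A_m$
fails for some $m\sim n$. The path of order $n$ is a rescaled initial piece of
the path of order $m\ge n$, so this is enough for the upper bounds.

\section{Proof of Theorem \ref{main}}

We assume $\E X=0$ and \eqref{RE}--\eqref{MOM} until the proof of the theorem is
complete. Put
\[
Y_n=\frac{X}{c_n}I\{|X|\le c_n\},\qquad \mu_n=\E Y_n,\qquad
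\rho_n=\E\min(1,|X|/c_n)^3,
\]
so that $\rho_n=\E|Y_n|^3+\PP\{|X|>c_n\}$. Condition \eqref{MOM} enters only
through two standard facts (compare Lemma 1 of Einmahl and Li (2005)).

\begin{lem}\label{facts}
We have $\sum_n\rho_n<\infty$ and $n\mu_n\to0$.
\end{lem}

\begin{proof}
Let $N=\min\{n\ge1:|X|\le c_n\}$. Then $\{N>n\}=\{|X|>c_n\}$, and $\E N<\infty$
by \eqref{MOM}. For $n>N$, condition \eqref{RE} gives
$|X|/c_n\le c_N/c_n\le(N/n)^{1/2}$. Thus
\[
\sum_{n=1}^\infty\rho_n\le\E\Big(N+\sum_{n>N}(N/n)^{3/2}\Big)\le3\,\E N<\infty.
\]
For $m_1\le n<N$, condition \eqref{REG} gives $|X|/c_n\le2N/n$. Since $\E X=0$,
we get for $n\ge m_1$
\[
n|\mu_n|=\frac n{c_n}\,\big|\E XI\{N>n\}\big|\le2\,\E NI\{N>n\}\to0.\qedhere
\]
\end{proof}

The next lemma is the main estimate.

\begin{lem}\label{key}
Let $\{w_{n,i};\ 1\le i\le n,\ n\ge1\}$ be a bounded array of real numbers, let
$a>0$, and set
\[
T_n=\frac1{c_n}\sum_{i=1}^nw_{n,i}X_i,\qquad
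v_n=\Big(\frac1n\sum_{i=1}^nw_{n,i}^2\Big)^{1/2}.
\]
\begin{enumerate}
\item[\rm(a)] If $\alpha_0<\infty$ and $a>\alpha_0\limsup_nv_n$, then
$\sum_nn^{-1}\PP\{T_n\ge a\}<\infty$.
\item[\rm(b)] If $v_n\to v>0$ and $a<\alpha_0v$, then
$\sum_nn^{-1}\PP\{T_n\ge a\}=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
After dividing $a$ and the weights by a constant, we may assume $|w_{n,i}|\le1$.
Let $Z$ be standard normal, and put $s_n=(\E Y_n^2)^{1/2}$ and
$\tau_n=\sqrt n\,s_n$. Thus $\tau_n^2=nH(c_n)/c_n^2$.

\medskip\noindent(STEP 1)
Let $\varphi:\R\to[0,1]$ have three bounded continuous derivatives. We compare
$Y_n$ with $G_n=\mu_n+s_nZ$. Their means agree, and their second moments differ
by $\mu_n^2$. Jensen's inequality gives $|\mu_n|\le s_n$ and
$s_n^3\le\E|Y_n|^3\le\rho_n$, whence $\E|G_n|^3\le\rho_n\E(1+|Z|)^3$. For
$x\in\R$ and $|w|\le1$, Taylor's formula at $x$ therefore yields
\begin{align*}
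&|\E\varphi(x+wX/c_n)-\E\varphi(x+wG_n)|\\
&\qquad\le\PP\{|X|>c_n\}+\tfrac12\|\varphi''\|_\infty\,\mu_n^2
+\tfrac16\|\varphi'''\|_\infty\big(\E|Y_n|^3+\E|G_n|^3\big)\\
&\qquad\le C_\varphi(\rho_n+\mu_n^2).
\end{align*}
In $T_n$, replace $X_1/c_n,\ldots,X_n/c_n$ one at a time by independent copies of
$G_n$. At each replacement apply the last bound conditionally on the other $n-1$
summands. The final sum has the law of
\[
U_n=b_n+v_n\tau_nZ,\qquad\mbox{where }b_n=\mu_n\sum_{i=1}^nw_{n,i}.
\]
By Lemma~\ref{facts} we have $b_n\to0$ and
\begin{equation}\label{lind}
\sum_{n=1}^\infty\frac1n\,|\E\varphi(T_n)-\E\varphi(U_n)|
\le C_\varphi\sum_{n=1}^\infty(\rho_n+\mu_n^2)<\infty.
\end{equation}

\noindent(STEP 2)
For each $\theta>1$ there is a $\kappa>0$ such that
$\kappa e^{-\theta^2x^2/2}\le\PP\{Z\ge x\}\le e^{-x^2/2}$ for all $x\ge0$. So the
definition of $\alpha_0$ says that
\begin{equation}\label{gauss}
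\sum_{n=1}^\infty\frac1n\,\PP\{\tau_nZ\ge\alpha\}\
\begin{cases}<\infty&\mbox{if }\alpha>\alpha_0,\\
=\infty&\mbox{if }0<\alpha<\alpha_0.\end{cases}
\end{equation}
For (a), choose $\alpha>\alpha_0$ and $\epsilon>0$ with
$\alpha\limsup_nv_n<a-2\epsilon$, and take $\varphi$ with
$I_{[a,\infty)}\le\varphi\le I_{[a-\epsilon,\infty)}$. For large $n$,
\[
\PP\{T_n\ge a\}\le\E\varphi(T_n)\qquad\mbox{and}\qquad
\E\varphi(U_n)\le\PP\{\tau_nZ\ge\alpha\}.
\]
For (b), choose $0<\alpha<\alpha_0$ and $\epsilon>0$ with $\alpha v>a+2\epsilon$,
and take $\varphi$ with $I_{[a+\epsilon,\infty)}\le\varphi\le I_{[a,\infty)}$.
Then both inequalities are reversed for large $n$. In either case the assertion
follows from \eqref{lind} and \eqref{gauss}.
\end{proof}

We pass from these series to almost sure statements with a variant of the
Borel--Cantelli lemma.

\begin{lem}\label{BC}
Let $A_1,A_2,\ldots$ be events.
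\begin{enumerate}
\item[\rm(a)] If $\sum_n\PP(A_n)/n<\infty$, then almost surely there are (random)
integers $m(n)\ge n$ such that $m(n)/n\to1$ and none of the events $A_{m(n)}$
occurs.
\item[\rm(b)] Suppose that $\sum_n\PP(A_n)/n=\infty$ and that, for some integer
$r\ge2$, each $A_n$ is determined by $\{X_i:n/r<i\le n\}$. Then almost surely
infinitely many $A_n$ occur.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The sum $\sum_kI_{A_k}/k$ has finite mean, so it is almost surely finite. On
that event there is a first index $m(n)\ge n$ for which $A_{m(n)}$ fails, and
\[
\log\frac{m(n)}n\le\sum_{n\le k<m(n)}\frac1k\le\sum_{k\ge n}\frac{I_{A_k}}k\to0.
\]
(b) Let $B_k$ be the union of the $A_n$ with $r^k\le n<r^{k+1}$. Then
$r\sum_{k\ge0}\PP(B_k)\ge\sum_n\PP(A_n)/n=\infty$. Since $B_k$ is determined by
$\{X_i:r^{k-1}<i<r^{k+1}\}$, each of the sequences $\{B_{2k}\}$ and
$\{B_{2k+1}\}$ consists of independent events. The second Borel--Cantelli lemma
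applies to at least one of them.
\end{proof}

Now let $\alpha_0<\infty$. Write $\xi_n=S_{(n)}/c_n$ and
$\omega(f,\delta)=\sup_{|s-t|\le\delta}|f(s)-f(t)|$. For $m\ge n$ we have
\begin{equation}\label{scale}
\xi_n(t)=\frac{c_m}{c_n}\,\xi_m(nt/m),\qquad0\le t\le1.
\end{equation}
By \eqref{RE} and \eqref{REG}, the factor $c_m/c_n$ tends to $1$ as $n\to\infty$
and $m/n\to1$.

Let $\D$ be the set of finite sums $g=\sum_kq_kI_{(r_k,t_k]}$ with $q_k,r_k,t_k$
rational and $0<r_k<t_k\le1$. It is a countable vector space over the rationals,
it is dense in $L^2[0,1]$, and each of its elements vanishes near $0$. For
$g\in\D$ and $f\in C[0,1]$ put
\[
L_g(f)=\int_0^1g\,df=\sum_kq_k\big(f(t_k)-f(r_k)\big).
\]
This is linear in $g$, and linear and continuous in $f$. We shall prove
\eqref{COM}, then show that almost surely
\begin{equation}\label{lin}
\limsup_{n\to\infty}L_g(\xi_n)=\alpha_0\|g\|_2\qquad\mbox{for all }g\in\D,
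\end{equation}
and finally deduce \eqref{CLU} from these two statements.

\begin{proof}[Proof of \eqref{COM}]
We use the inequality of Etemadi (1985): for $x>0$ and $\ell\ge1$,
\[
\PP\Big\{\max_{k\le\ell}|S_k|\ge3x\Big\}\le3p,\qquad
\mbox{where }p=\max_{k\le\ell}\PP\{|S_k|\ge x\}.
\]
(If $j\le\ell$ is the first index with $|S_j|\ge3x$, then $|S_\ell|\ge x$ or
$|S_\ell-S_j|\ge2x$. For fixed $j$ the last event is independent of
$X_1,\ldots,X_j$ and has probability at most $2p$. This gives the bound $p+2p$.)

Fix an integer $d\ge1$, and put $a=(\alpha_0+1)/\sqrt d$ and
$\ell=\lceil n/d\rceil$. The intervals $[j\ell,(j+1)\ell]$, $0\le j<d$, cover
$[0,n]$. Two points of $[0,n]$ at distance at most $n/d$ lie in the same interval
or in adjacent ones. Hence
\[
c_n\,\omega(\xi_n,1/d)\le3\max_{0\le j<d}\ \max_{k\le\ell}|S_{j\ell+k}-S_{j\ell}|.
\]
By Etemadi's inequality there are non-random $k_n\le\lceil n/d\rceil$ with
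\[
\PP\{\omega(\xi_n,1/d)\ge9a\}\le3d\,\PP\{|S_{k_n}|\ge ac_n\}.
\]
Apply Lemma~\ref{key}(a) to the weights $I\{i\le k_n\}$ and to their negatives.
In both cases $\limsup_nv_n\le1/\sqrt d$, so
\[
\sum_{n=1}^\infty\frac1n\,\PP\{\omega(\xi_n,1/d)\ge9a\}<\infty.
\]
With the indices $m(n)$ from Lemma~\ref{BC}(a), relation \eqref{scale} gives
\[
\limsup_{n\to\infty}\omega(\xi_n,1/d)
\le\limsup_{n\to\infty}\frac{c_{m(n)}}{c_n}\,\omega(\xi_{m(n)},1/d)
\le\frac{9(\alpha_0+1)}{\sqrt d}\quad\mbox{a.s.}
\]
As $d$ is arbitrary, $\{\xi_n\}$ is almost surely equicontinuous. Since
$\xi_n(0)=0$, the Arzel\`a--Ascoli theorem gives \eqref{COM}.
\end{proof}

\begin{proof}[Proof of \eqref{lin}]
As $\D$ is countable, it suffices to treat a fixed $g\ne0$. We have
\[
L_g(\xi_n)=\frac1{c_n}\sum_{i=1}^nw_{n,i}X_i,\qquad
w_{n,i}=n\int_{(i-1)/n}^{i/n}g(t)\,dt.
\]
Because $g$ is a step function, these weights are bounded and $v_n\to\|g\|_2$.
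Let $A_n=\{L_g(\xi_n)\ge a\}$.

If $a>\alpha_0\|g\|_2$, parts (a) of Lemmas~\ref{key} and~\ref{BC} almost surely
provide $m=m(n)\ge n$ with $m/n\to1$ and $L_g(\xi_m)<a$. By \eqref{scale} and
\eqref{COM},
\[
\|\xi_n-\xi_m\|_\infty\le(c_m/c_n-1)\|\xi_m\|_\infty+\omega(\xi_m,1-n/m)\to0.
\]
Thus $\limsup_nL_g(\xi_n)\le a$ a.s., which proves ``$\le$'' in \eqref{lin}. If
$\alpha_0=0$, this bound for $g$ and $-g$ already gives equality.

If $0<a<\alpha_0\|g\|_2$, choose an integer $r\ge2$ such that $g=0$ on $[0,1/r]$.
Then $w_{n,i}=0$ for $i\le n/r$. By parts (b) of Lemmas~\ref{key} and~\ref{BC},
almost surely $L_g(\xi_n)\ge a$ infinitely often. This proves ``$\ge$''.
\end{proof}

\begin{proof}[Proof of \eqref{CLU}]
Fix a sample point at which \eqref{COM} and \eqref{lin} hold, and let
$\A=C(\{\xi_n\})$. This set is non-empty and compact, its elements vanish at $0$,
and
\begin{equation}\label{supp}
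\max_{f\in\A}L_g(f)=\alpha_0\|g\|_2,\qquad g\in\D.
\end{equation}

Let $f\in\A$. By \eqref{supp}, the map $g\mapsto L_g(f)$ extends from $\D$ to a
linear functional on $L^2[0,1]$ of norm at most $\alpha_0$. By the Riesz
representation theorem, $L_g(f)=\int_0^1gh$ for all $g\in\D$, where
$\|h\|_2\le\alpha_0$. Taking $g=I_{(s,t]}$ and using the continuity of $f$ and
$f(0)=0$, we find $f=Jh$. So $\A\subset\alpha_0\K$.

For the other inclusion, let $g\in\D\setminus\{0\}$ and $u=g/\|g\|_2$. The
maximum in \eqref{supp} is attained at some $Jh\in\A$ with $\|h\|_2\le\alpha_0$.
Then $\int_0^1uh=\alpha_0$, so
\[
\|h-\alpha_0u\|_2^2=\|h\|_2^2-\alpha_0^2\le0,
\]
and therefore $\alpha_0Ju\in\A$. Such $u$ are dense in the unit sphere of
$L^2[0,1]$, the map $J:L^2[0,1]\to C[0,1]$ is continuous, and $\A$ is closed.
Hence $\alpha_0Ju\in\A$ whenever $\|u\|_2=1$.

Finally, let $\|u\|_2\le1$ and $0<\delta<1$. Replace $u$ on $[0,\delta]$ by a
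constant, chosen so that the resulting function $u_\delta$ has
$\|u_\delta\|_2=1$. Then $\alpha_0Ju_\delta\in\A$, and by the Cauchy--Schwarz
inequality
\[
\|Ju-Ju_\delta\|_\infty\le\int_0^\delta|u-u_\delta|\le2\sqrt\delta.
\]
Letting $\delta\to0$ gives $\alpha_0Ju\in\A$. Thus $\A=\alpha_0\K$, and
Theorem~\ref{main} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
The hypothesis implies $\limsup_n|X_n|/c_n<\infty$ a.s. By the second
Borel--Cantelli lemma, $\sum_n\PP\{|X|\ge\sqrt k\,c_n\}<\infty$ for some integer
$k\ge1$. Since $c_{kn}\ge\sqrt k\,c_n$ and $c_n$ increases, \eqref{MOM} follows.

The proof of ``$\ge$'' in \eqref{lin} for $\alpha_0>0$ used neither \eqref{COM}
nor the finiteness of $\alpha_0$. If $\alpha_0$ were infinite, $L_g(\xi_n)$ would
therefore be almost surely unbounded for $g=I_{(1/2,1]}$. This is impossible,
because $\|\xi_n\|_\infty\le\sup_j|S_j|/c_j<\infty$ a.s.
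\end{proof}

\begin{center}{\bf REFERENCES}\end{center}
\begin{description}
\item {\sc Chover, J.} (1967). On Strassen's version of the loglog law.
{\em Z. Wahrsch. Verw. Gebiete} {\bf 8} 83--90.
\item {\sc Cs\'aki, E.} (1980). A relation between Chung's and Strassen's laws of
the iterated logarithm. {\em Z. Wahrsch. Verw. Gebiete} {\bf 54} 287--301.
\item {\sc Einmahl, U.} (1988). Strong approximations for partial sums of i.i.d.\
B-valued r.v.'s in the domain of attraction of a Gaussian law.
{\em Probab. Theory Related Fields} {\bf 77} 65--85.
\item {\sc Einmahl, U.} (2007). A generalization of Strassen's functional LIL.
{\em J. Theoret. Probab.} {\bf 20} 901--915. arXiv:math/0601613.
\item {\sc Einmahl, U.} and {\sc Kuelbs, J.} (2014). Cluster sets for partial sums
and partial sum processes. {\em Ann. Probab.} {\bf 42} 1121--1160.
\item {\sc Einmahl, U.} and {\sc Li, D.} (2005). Some results on two-sided LIL
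behavior. {\em Ann. Probab.} {\bf 33} 1601--1624.
\item {\sc Einmahl, U.} and {\sc Li, D.} (2008). Characterization of LIL behavior
in Banach space. {\em Trans. Amer. Math. Soc.} {\bf 360} 6677--6693.
\item {\sc Etemadi, N.} (1985). On some classical results in probability theory.
{\em Sankhy\=a Ser. A} {\bf 47} 215--221.
\item {\sc Feller, W.} (1968). An extension of the law of the iterated logarithm to
variables without variance. {\em J. Math. Mech.} {\bf 18} 343--355.
\item {\sc Finkelstein, H.} (1971). The law of the iterated logarithm for empirical
distributions. {\em Ann. Math. Statist.} {\bf 42} 607--615.
\item {\sc Kesten, H.} (1970). The limit points of a normalized random walk.
{\em Ann. Math. Statist.} {\bf 41} 1173--1205.
\item {\sc Klass, M.} (1976). Toward a universal law of the iterated logarithm I.
{\em Z. Wahrsch. Verw. Gebiete} {\bf 36} 165--178.
\item {\sc Kuelbs, J.} (1976). A strong convergence theorem for Banach space valued
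random variables. {\em Ann. Probab.} {\bf 4} 744--771.
\item {\sc Lindeberg, J. W.} (1922). Eine neue Herleitung des Exponentialgesetzes
in der Wahrscheinlichkeitsrechnung. {\em Math. Z.} {\bf 15} 211--225.
\item {\sc Pinsky, M.} (1969). An elementary derivation of Khintchine's estimate
for large deviations. {\em Proc. Amer. Math. Soc.} {\bf 22} 288--290.
\item {\sc Strassen, V.} (1964). An invariance principle for the law of the
iterated logarithm. {\em Z. Wahrsch. Verw. Gebiete} {\bf 3} 211--226.
\item {\sc Talagrand, M.} (1992). On the rate of clustering in Strassen's LIL for
Brownian motion. In {\em Probability in Banach Spaces 8}, 339--347.
Birkh\"auser, Boston.
\end{description}
\end{document}
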